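\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lqq}{\leqslant}
\newcommand{\gqq}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Hypothesis}
\renewcommand{\thecondition}{\Alph{condition}}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A short solution of the Kramers problem for SDEs\\
with small, accelerated L\'evy noise}
\author{Claude}
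\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of de Oliveira Gomes and H\"ogele on
the time and place at which a dissipative system leaves a bounded domain, when it is perturbed
by light jumps of size $\e$ arriving at rate $1/\e$. The proof needs neither a large deviations
principle nor a decomposition of the path into cycles. One change of measure bounds the mean
exit time from above. Dynkin's formula for one test function then gives both the lower bound
and the exit location. The argument extends to a class of L\'evy measures of infinite intensity.
\end{abstract}

\noindent\textbf{Keywords:} Kramers problem; first exit time; exit location; accelerated L\'evy
noise; quasi-potential; Lyapunov function.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60H10; 60F10; 60J76.

\section{Introduction and main results}

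\subsection{Introduction}

This article concerns the solution of the stochastic differential equation
\begin{equation}\label{eq:sde}
X^{\e,x}_t=x+\int_0^t b(X^{\e,x}_s)\,ds
+\e\int_0^t\!\!\int G(X^{\e,x}_{s-})\,z\,\tilde N^{1/\e}(ds,dz),\qquad t\gqq0,
\end{equation}
where $\tilde N^{1/\e}$ is a compensated Poisson random measure of intensity
$\e^{-1}ds\otimes\nu$, and its first exit time
\[
\sigma^\e(x):=\inf\{t\gqq0 \mid X^{\e,x}_t\notin D\}
\]
from a bounded domain $D$ around the stable zero of $b$. The main result of de Oliveira Gomes
and H\"ogele \cite[Theorem 3]{GH} states that $\sigma^\e(x)$ has exponential order
$e^{\bar V/\e}$, where $\bar V$ is the minimum of a quasi-potential outside $D$, and that the
exit takes place near the minimizers. We give a direct proof of this theorem under its original
hypotheses.

The question goes back to Kramers \cite{Kr}. For Gaussian noise it was answered by Freidlin and
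Wentzell, see \cite[Chapter 4]{FW} and \cite[Section 5.7]{DZ}. Large deviations for jump
processes with the scaling of \eqref{eq:sde} are studied in \cite[Chapter 5]{FW} and, by weak
convergence methods, in \cite{BDM,BCD}. Without the acceleration the exit times live on other
scales \cite{IP,IPW}. The proof in \cite{GH} follows the Freidlin--Wentzell scheme. It
establishes a large deviations principle (LDP) on the Skorokhod space from the criterion of
\cite{BDM,BCD}, makes it uniform in the initial point, and shows that long excursions and
fast displacements are exponentially negligible. It then analyzes the Markov chain of successive
returns to a small ball. For the exit location it refers to the arguments of the Gaussian case.
A related exit problem is treated in \cite{CG}.

For diffusions there is a second approach, through Hamilton--Jacobi equations
\cite{Fl,EI,Pe,CCS}. The work closest to ours is that of Ishii and Souganidis \cite{IS} on
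uniformly parabolic equations. They make the quasi-potential a strict subsolution by a convex
combination, mollify it, and use the exponential of the result as a barrier
\cite[Sections 2 and 3]{IS}. Our Lemma~\ref{lem:W} and the first two steps of
Proposition~\ref{prop:lower} carry this idea over to a nonlocal generator. For longer times they
construct a second barrier from a semiconcave supersolution and analyze a stationary boundary
value problem. We need neither of these steps. Our upper bound uses three classical devices
instead: Cram\'er's change of measure, the entropy inequality (see \cite{DE}), and the repeated
trials of \cite{FW}.

These tools are thus known, and our contribution is the short route through them. It rests on
three observations.
\begin{enumerate}
\item An explicit control produces any velocity at quadratic cost. The quasi-potential is
therefore locally Lipschitz and can be turned into a test function.
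\item By the monotonicity of $b$, a single $L^2$ estimate shows that one deterministic control
drives the process out of $D$ from all initial points at once. This replaces the uniform LDP.
\item Dynkin's formula bounds the probability of leaving through a given set in terms of the
mean exit time. One inequality, \eqref{eq:key}, then contains both the lower bound for the exit
time and the exit location. This replaces the chain of returns.
\end{enumerate}
Beyond elementary analysis, we use only It\^o's formula, the Markov property at fixed times, the
exponential formula for Poisson random measures, and Rademacher's theorem that a Lipschitz
function is differentiable almost everywhere.

The rest of this section contains the hypotheses and the statements. Section~\ref{sec:cost} is
deterministic and constructs the test function. Section~\ref{sec:exit} proves the theorem. The
appendix is needed only for the extension to infinite intensity.

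\subsection{The setting}

Hypotheses \ref{hyp:b}--\ref{hyp:D} are those of \cite{GH}. Integrals in $z$ extend over
$\RR^d\setminus\{0\}$, and $B_\rho$ is the open ball of radius $\rho$ around $0$. The letter $C$
denotes constants that do not depend on $\e$.

\paragraph{The deterministic dynamics.} Let $X^{0,x}$ be the solution of $\dot y=b(y)$ that
starts at $x$.

\begin{condition}\label{hyp:b}
The field $b:\RR^d\to\RR^d$ is of class $C^1$, $b(0)=0$, and for some $c_1>0$
\[
\ip{b(y)-b(y')}{y-y'}\lqq-c_1|y-y'|^2,\qquad y,y'\in\RR^d.
\]
\end{condition}

\noindent In particular $|X^{0,x}_t|\lqq e^{-c_1t}|x|$.

\paragraph{The noise.} Under $\PP$, let $N^{1/\e}$ be a Poisson random measure on
$(0,\infty)\times(\RR^d\setminus\{0\})$ with intensity $\e^{-1}ds\otimes\nu$, equipped with its
augmented natural filtration. Put $\tilde N^{1/\e}=N^{1/\e}-\e^{-1}ds\otimes\nu$.

\begin{condition}\label{hyp:nu}
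The measure $\nu$ is finite, it has a strictly positive Lebesgue density $k$, and
$\int_{|z|\gqq1}e^{\Gamma|z|^2}\nu(dz)<\infty$ for some $\Gamma>0$.
\end{condition}

\noindent We record two consequences.
\begin{itemize}
\item[(N1)] $\int(e^{\Gamma|z|^2}-1)\,\nu(dz)<\infty$ for some $\Gamma>0$. Hence
$\int|z|^2e^{c|z|}\nu(dz)<\infty$ for every $c$.
\item[(N2)] There is a measurable function $h$ with values in $[0,1]$ such that the measure
$h\nu$ is symmetric and the matrix $\Sigma:=\int zz^{\top}h(z)\,\nu(dz)$ is invertible.
\end{itemize}
For (N2) take $h(z)=1\wedge(k(-z)/k(z))$. Then $h\nu$ has the positive even density
$k(z)\wedge k(-z)$.

\paragraph{The multiplicative coefficient.} The noise is modulated by a scalar function.

\begin{condition}\label{hyp:G}
The function $G:\RR^d\to\RR\setminus\{0\}$ satisfies $|G(y)-G(y')|\lqq L|y-y'|$ and
$|G(y)|\lqq L(1+|y|)$ for some $L>0$ and all $y,y'\in\RR^d$.
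\end{condition}

\paragraph{The stochastic differential equation.} There are finitely many jumps in each bounded
time interval. Between them \eqref{eq:sde} reads $\dot y=b(y)-G(y)\int z\,\nu(dz)$, and this
equation has unique solutions for all positive times. So \eqref{eq:sde} has a unique c\`adl\`ag
solution, and it is a homogeneous Markov process. We abbreviate $X=X^{\e,x}$ and
$\sigma=\sigma^\e(x)$.

\subsection{Statement of the main result}

Let $\ell(r)=r\ln r-r+1$ for $r\gqq0$. A \emph{control} on $[0,T]$ is a measurable function
$g(s,z)\gqq0$ with finite cost
\[
\eE_T(g):=\int_0^T\!\!\int\ell(g(s,z))\,\nu(dz)\,ds .
\]
We shall often use Young's inequality
\begin{equation}\label{eq:young}
ar\lqq e^a-1+\ell(r)\qquad(a\in\RR,\ r\gqq0),\qquad\text{with equality for }r=e^a .
\end{equation}
By (N1), the choices $a=\Gamma|z|^2$ and $a=\pm|z|$ show that every control satisfies
\begin{equation}\label{eq:int}
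\int_0^T\!\!\int\big(|z|^2g(s,z)+|z|\,|g(s,z)-1|\big)\,\nu(dz)\,ds<\infty .
\end{equation}
Thus $u^g_s:=\int z\,(g(s,z)-1)\,\nu(dz)$ is integrable on $[0,T]$. The controlled equation
\begin{equation}\label{eq:ode}
U_t=y+\int_0^t\big(b(U_s)+G(U_s)\,u^g_s\big)\,ds,\qquad t\in[0,T],
\end{equation}
has a unique solution $U=U^{g,y}$, because its coefficients are locally Lipschitz and
$\frac{d}{dt}|U_t|^2\lqq4L|u^g_t|(1+|U_t|^2)$. The cost function and the potential height are
\[
V(y,y'):=\inf\{\eE_T(g)\mid T>0,\ g\text{ a control on }[0,T],\ U^{g,y}_T=y'\},
\qquad \bar V:=\inf_{y\notin D}V(0,y).
\]
These are the quantities of \cite{GH}, where the same infimum is taken in two stages, first over
the controls that produce a given path and then over paths.

\begin{condition}\label{hyp:D}
The set $D$ is a bounded domain containing $0$, with $C^1$ boundary and outer normal $n$, and
$\ip{b(y)}{n(y)}<0$ for all $y\in\partial D$.
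\end{condition}

\noindent For $x\in D$ the orbit $X^{0,x}$ then stays in $D$, since at a first contact with
$\partial D$ we would have $\ip{b}{n}\gqq0$.

\begin{theorem}[{\cite[Theorem 3]{GH}}]\label{thm:main}
Assume Hypotheses \ref{hyp:b}--\ref{hyp:D}. Then $0<\bar V<\infty$, and the following holds for
all $x\in D$ and $\delta>0$.
\begin{enumerate}
\item The exit time satisfies
\[
\lim_{\e\to0}\PP\big(e^{(\bar V-\delta)/\e}<\sigma^\e(x)<e^{(\bar V+\delta)/\e}\big)=1
\qquad\text{and}\qquad\lim_{\e\to0}\e\ln\EE[\sigma^\e(x)]=\bar V .
\]
\item If $F\subset D^c$ is closed and $\inf_{y\in F}V(0,y)>\bar V$, then
\[
\lim_{\e\to0}\PP\big(X^{\e,x}_{\sigma^\e(x)}\in F\big)=0 .
\]
If $V(0,\cdot)$ has a unique minimizer $y^*$ on $D^c$, then
$\lim_{\e\to0}\PP\big(|X^{\e,x}_{\sigma^\e(x)}-y^*|<\delta\big)=1$.
\end{enumerate}
\end{theorem}

\subsection{Extensions and remarks}

The finiteness of $\nu$ is only a convenience.

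\begin{theorem}\label{thm:ext}
Theorem~\ref{thm:main} remains true if Hypothesis~\ref{hyp:nu} is replaced by \textup{(N1)} and
\textup{(N2)}.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item Given (N1), condition (N2) holds if $\nu$ has a positive density, and also if $\nu$ is
symmetric and its support spans $\RR^d$. An example is the Gauss-tempered stable measure
$|z|^{-d-\alpha}e^{-|z|^2}dz$ with $0<\alpha<2$.
\item In \cite[Theorem 4]{GH}, infinite intensity and more general coefficients $G(y,z)$ are
admitted under an additional controllability hypothesis. Theorem~\ref{thm:ext} needs no such
hypothesis, but it keeps the coefficient $G(y)z$. We make no claim about general coefficients.
The LDP \cite[Theorem 2]{GH} is neither used nor reproved here.
\end{enumerate}
\end{rem}

\section{The quasi-potential}\label{sec:cost}

Write $v:=V(0,\cdot)$. The control $g=1$ gives $v(0)=0$, and concatenation of controls gives
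\begin{equation}\label{eq:triangle}
v(y')\lqq v(y)+V(y,y').
\end{equation}
Define the Hamiltonian
\[
H(y,p):=\ip{b(y)}{p}+\int\big(e^{G(y)\ip pz}-1-G(y)\ip pz\big)\,\nu(dz).
\]
It is convex in $p$. It is finite and continuous by (N1), since
$0\lqq e^a-1-a\lqq a^2e^{|a|}$. Integrating \eqref{eq:young} with $a=G(y)\ip pz$ and $r=g(s,z)$,
we obtain for every control $g$ and almost every $s$ that
\begin{equation}\label{eq:dual}
\ip{p}{b(y)+G(y)u^g_s}\lqq H(y,p)+\int\ell(g(s,z))\,\nu(dz)\qquad\text{for all }y,p,
\end{equation}
with equality if $g(s,z)=e^{G(y)\ip pz}$.

\subsection{Continuity and growth of the cost function}

\begin{lemma}\label{lem:v}
\begin{enumerate}
\item The function $v$ is finite and locally Lipschitz.
\item For small $\kappa>0$, the function $\psi(y):=\kappa\ln(1+|y|^2)$ satisfies
$H(y,\nabla\psi(y))<0$ for all $y\neq0$, and $v\gqq\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
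1. For $q\in\RR^d$ put $g_q(z)=1+h(z)\big(\ip qz+|\ip qz|\big)\gqq1$. The symmetry of $h\nu$ and
the bound $\ell(r)\lqq(r-1)^2$ give
\[
\int z\,(g_q(z)-1)\,\nu(dz)=\Sigma q,\qquad
\int\ell(g_q(z))\,\nu(dz)\lqq4|q|^2\int|z|^2\nu(dz).
\]
Let $y\neq y'$ lie in a ball $B_R$, and let $\varphi_s$, $0\lqq s\lqq|y-y'|$, run from $y$ to
$y'$ along the segment at unit speed. Then $\varphi$ solves \eqref{eq:ode} for the control
$g(s,z)=g_{q_s}(z)$, where
\[
q_s=G(\varphi_s)^{-1}\,\Sigma^{-1}\big(\dot\varphi_s-b(\varphi_s)\big).
\]
As $G$ is continuous and has no zero, $|q_s|$ is bounded in terms of $R$. Hence
$V(y,y')\lqq C_R|y-y'|$, and the claim follows from \eqref{eq:triangle} and $v(0)=0$.

2. We have $\nabla\psi(y)=2\kappa y/(1+|y|^2)$, so
$|G(y)\nabla\psi(y)|\lqq3\kappa L|y|/\sqrt{1+|y|^2}$. If $3\kappa L\lqq1$, it follows that
\[
H(y,\nabla\psi(y))\lqq\Big(-2c_1\kappa+9\kappa^2L^2\int|z|^2e^{|z|}\nu(dz)\Big)
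\frac{|y|^2}{1+|y|^2}.
\]
The bracket is negative for small $\kappa$. Along any controlled path $U=U^{g,0}$, inequality
\eqref{eq:dual} now gives $\frac{d}{ds}\psi(U_s)\lqq\int\ell(g(s,z))\,\nu(dz)$ for almost every
$s$. Thus $\psi(U_T)\lqq\eE_T(g)$, which proves $\psi\lqq v$.
\end{proof}

\noindent We fix such a $\kappa$. The lemma shows that $0<\bar V<\infty$ and that
$v(y)\to\infty$ as $|y|\to\infty$. The truncation
\[
w:=v\wedge(\bar V+1)
\]
is therefore constant outside a ball, and so it has a global Lipschitz constant $\lambda$.

\subsection{A smooth test function}

\begin{lemma}\label{lem:W}
For every $\eta>0$ there are a ball $B_\rho\subset D$ and a function $W\in C^2(\RR^d)$, with
bounded first and second derivatives, such that
\[
W\gqq w-\eta\ \text{ on }\RR^d,\qquad W\lqq\eta\ \text{ on }B_\rho,\qquad
\max_{y\in\bar D\setminus B_\rho}H(y,\nabla W(y))<0 .
\]
\end{lemma}

\begin{proof}
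\textbf{Step 1.} Let $w$ be differentiable at $y$, and put $p=\nabla w(y)$. The
time-independent control $g(z)=e^{G(y)\ip pz}$ has finite cost by (N1), and $U^{g,y}$ is of class
$C^1$. By \eqref{eq:triangle},
\[
w(U^{g,y}_t)-w(y)\lqq t\int\ell(g(z))\,\nu(dz).
\]
Divide by $t$ and let $t\to0$. The equality case of \eqref{eq:dual} yields $H(y,p)\lqq0$. By
Rademacher's theorem, $H(y,\nabla w(y))\lqq0$ for almost every $y$.

\textbf{Step 2.} Let $\chi_r$ be a smooth probability density supported in $B_r$, and let
$w_r=w*\chi_r$. Then $|w_r-w|\lqq\lambda r$, and $w_r$ has bounded derivatives. For $y\in\bar D$,
Jensen's inequality and Step 1 give
\[
H(y,\nabla w_r(y))\lqq\int H(y,\nabla w(y'))\,\chi_r(y-y')\,dy'\lqq\omega(r),
\]
where $\omega(r)$ is the maximum of $|H(y,p)-H(y',p)|$ over $y\in\bar D$, $|y'-y|\lqq r$ and
$|p|\lqq\lambda$. By continuity of $H$, we have $\omega(r)\to0$ as $r\to0$.

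Choose $\theta\in(0,1)$ with $\theta(\bar V+1)\lqq\eta/2$, and a ball $B_\rho\subset D$ on which
$w\lqq\eta/2$ and $\psi\lqq\eta/2$. Set
\[
W:=(1-\theta)w_r+\theta\psi .
\]
The first two inequalities of the lemma hold once $\lambda r\lqq\eta/2$. By convexity,
$H(y,\nabla W(y))\lqq\omega(r)+\theta H(y,\nabla\psi(y))$ on $\bar D$. The last term has a
negative maximum on the compact set $\bar D\setminus B_\rho$, by Lemma~\ref{lem:v}. So the third
inequality holds for small $r$.
\end{proof}

\section{The first exit problem for small noise}\label{sec:exit}

\subsection{The controlled process}\label{sec:tilt}

Let $g$ be a control on $[0,T]$. Since $\nu$ is finite, \eqref{eq:young} with $a=1$ shows that
$g$ is integrable. Let $(s_i,z_i)$ be the atoms of $N^{1/\e}$ with $s_i\lqq T$, and put
\begin{equation}\label{eq:Z}
Z:=\exp\Big(-\frac1\e\int_0^T\!\!\int(g-1)\,d\nu\,ds\Big)\prod_i g(s_i,z_i),
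\qquad d\QQ:=Z\,d\PP .
\end{equation}
The exponential formula states that
$\EE\prod_if(s_i,z_i)=\exp\big(\e^{-1}\int_0^T\!\int(f-1)\,d\nu\,ds\big)$ for integrable
$f\gqq0$. Taking $f=ge^{-\phi}$ with $\phi\gqq0$ shows that $\QQ$ is a probability measure and
identifies the Laplace functional of $N^{1/\e}$ under $\QQ$: on $[0,T]$ it is a Poisson random
measure with intensity $\e^{-1}g\,d\nu\,ds$. Consequently
\begin{equation}\label{eq:entropy}
\EE[\ell(Z)]=\EE_\QQ[\ln Z]=\eE_T(g)/\e .
\end{equation}
In terms of the $\QQ$-compensated measure $\tilde N^g:=N^{1/\e}-\e^{-1}g\,d\nu\,ds$, equation
\eqref{eq:sde} reads
\begin{equation}\label{eq:sdeQ}
dX_t=\big(b(X_t)+G(X_t)u^g_t\big)\,dt+\e\int G(X_{t-})\,z\,\tilde N^g(dt,dz).
\end{equation}

\begin{lemma}\label{lem:track}
For every control $g$ on $[0,T]$ there is a constant $C_g$ such that, for all $x\in D$,
$y\in\RR^d$ and $\e>0$, the time $\tau=T\wedge\sigma^\e(x)$ satisfies
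\[
\EE_\QQ\big[e^{2c_1\tau}|X^{\e,x}_\tau-U^{g,y}_\tau|^2\big]
\lqq K_g\big(|x-y|^2+C_g\,\e\big),\qquad K_g:=\exp\Big(2L\int_0^T|u^g_s|\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $U=U^{g,y}$, $Y=X-U$ and $\beta_t=2c_1t-2L\int_0^t|u^g_s|\,ds$. Hypotheses \ref{hyp:b} and
\ref{hyp:G} give
\[
\dot\beta_t|Y_t|^2+2\ip{Y_t}{b(X_t)-b(U_t)}+2\big(G(X_t)-G(U_t)\big)\ip{Y_t}{u^g_t}\lqq0 .
\]
By \eqref{eq:sdeQ} and It\^o's formula, there is thus a local $\QQ$-martingale $M$ with $M_0=0$
such that
\[
e^{\beta_t}|Y_t|^2\lqq|x-y|^2
+\e\int_0^t\!\!\int e^{\beta_s}G(X_s)^2|z|^2g(s,z)\,\nu(dz)\,ds+M_t,\qquad t\lqq\tau .
\]
Since $X_s\in D$ for $s<\tau$, the double integral is at most
$C_g:=e^{2c_1T}\max_{\bar D}G^2\int_0^T\!\int|z|^2g\,d\nu\,ds$, which is finite by
\eqref{eq:int}. Localization and Fatou's lemma give
$\EE_\QQ[e^{\beta_\tau}|Y_\tau|^2]\lqq|x-y|^2+C_g\e$. Finally
$e^{2c_1\tau}\lqq K_ge^{\beta_\tau}$.
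\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
The quantity $m_\e:=\sup_{x\in D}\EE[\sigma^\e(x)]$ satisfies
$\limsup_{\e\to0}\e\ln m_\e\lqq\bar V$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and a point $y_1\notin D$ with $v(y_1)<\bar V+\eta$. As $v$ is continuous, we
may assume $\Delta:=\dist(y_1,D)>0$, after moving $y_1$ along the outer normal if necessary. Take
a control of cost less than $\bar V+\eta$ that steers $0$ to $y_1$, and precede it by a waiting
period with control $1$. Call the result $g$, and its duration $T$.

The controlled path rests at $0$ while it waits. So the end point $U^{g,0}_T=y_1$, the cost
$\eE_T(g)$ and the constant $K_g$ do not depend on the length of the wait. On the event
$\{\sigma>T\}$ we have $|X_T-y_1|\gqq\Delta$. Lemma~\ref{lem:track} therefore gives
\[
\QQ(\sigma^\e(x)>T)\lqq\Delta^{-2}K_g\,e^{-2c_1T}\big(\diam(D)^2+C_g\,\e\big),\qquad x\in D .
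\]
Fix $T$ so large that $\Delta^{-2}K_ge^{-2c_1T}\diam(D)^2<\eta$. Then for all small $\e$,
uniformly in $x\in D$, the event $A=\{\sigma^\e(x)\lqq T\}$ has $\QQ(A)\gqq1-\eta$. In particular
$\PP(A)>0$.

Apply \eqref{eq:young} with $a=\ind_A\ln(1/\PP(A))$ and $r=Z$, and take expectations under $\PP$.
By \eqref{eq:entropy},
\[
\QQ(A)\ln\frac1{\PP(A)}\lqq1+\frac{\bar V+\eta}{\e},\qquad\text{so}\qquad
\PP(A)\gqq p_\e:=\exp\Big(-\frac{\bar V+\eta+\e}{(1-\eta)\e}\Big).
\]
This holds for every $x\in D$, so the Markov property at the times $jT$ gives
$\PP(\sigma>jT)\lqq(1-p_\e)^j$. Summing over $j\gqq0$ yields $m_\e\lqq T/p_\e$. Let $\e\to0$ and
then $\eta\to0$.
\end{proof}

\subsection{The lower bound and the exit location}

\begin{proposition}\label{prop:lower}
Let $x\in D$ and $\eta>0$. There are $C,\e_0>0$ such that, for all $\e<\e_0$, all $t>0$ and all
nonempty closed sets $F\subset D^c$,
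\begin{equation}\label{eq:key}
\PP(\sigma\lqq t,\ X_\sigma\in F)\lqq
C\e+(1+t\wedge m_\e)\exp\Big(\frac{3\eta-\inf_Fw}{\e}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\rho$ and $W$ from Lemma~\ref{lem:W}, and put $f=e^{W/\e}$.

\textbf{Step 1: the generator.} The generator $\aA^\e$ of \eqref{eq:sde} acts on $f$ by
\[
\aA^\e f(y)=\frac{f(y)}{\e}\Big(\ip{b(y)}{\nabla W(y)}
+\int\big(e^{a_\e(y,z)}-1-a_0(y,z)\big)\,\nu(dz)\Big),
\]
where $a_\e(y,z)=\e^{-1}\big(W(y+\e G(y)z)-W(y)\big)$ and $a_0(y,z)=G(y)\ip{\nabla W(y)}{z}$. For
$y\in\bar D$, the bounds on the derivatives of $W$ give $|a_\e|,|a_0|\lqq C|z|$ and
$|a_\e-a_0|\lqq C\e|z|^2$. Hence $|e^{a_\e}-e^{a_0}|\lqq C\e|z|^2e^{C|z|}$, and (N1) yields
\[
\aA^\e f(y)\lqq\frac{f(y)}{\e}\big(H(y,\nabla W(y))+C\e\big),\qquad y\in\bar D .
\]
For small $\e$ the right side is negative on $\bar D\setminus B_\rho$, and it is at most
$C\e^{-1}e^{\eta/\e}$ on $B_\rho$. So there is $\e_0>0$ such that $\aA^\e f\lqq e^{2\eta/\e}$ on
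$\bar D$ for all $\e<\e_0$.

\textbf{Step 2: initial points in $B_\rho$.} For $y\in\bar D$ the increment
$|f(y+\e G(y)z)-f(y)|$ is at most $C|z|e^{C|z|}\max_{\bar D}f$, which lies in $L^2(\nu)$. The
stochastic integral in It\^o's formula for $f(X_{t\wedge\sigma})$ is therefore a martingale. For
every initial point in $B_\rho$ we obtain
\[
\EE[f(X_{t\wedge\sigma})]=f(X_0)+\EE\int_0^{t\wedge\sigma}\aA^\e f(X_s)\,ds
\lqq e^{2\eta/\e}\,(1+t\wedge m_\e).
\]
Moreover $f\gqq\exp((\inf_Fw-\eta)/\e)$ on $F$. Markov's inequality now gives \eqref{eq:key},
without the term $C\e$, for all initial points in $B_\rho$.

\textbf{Step 3: an arbitrary initial point $x\in D$.} Choose $T>0$ with $|X^{0,x}_T|<\rho/2$. The
orbit $\{X^{0,x}_s\mid s\lqq T\}$ is a compact subset of $D$, so its distance from $D^c$ exceeds
some $\Delta\in(0,\rho/2)$. Let $\tau=T\wedge\sigma$. Outside the event
$S=\{\sigma>T,\ X_T\in B_\rho\}$ we have $|X_\tau-X^{0,x}_\tau|\gqq\Delta$.
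Lemma~\ref{lem:track} with $g=1$ and $y=x$, for which $\QQ=\PP$, gives $\PP(S^c)\lqq C\e$. On $S$
we apply the Markov property at time $T$ and then Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We saw after Lemma~\ref{lem:v} that $0<\bar V<\infty$.

\paragraph{The exit time.} It suffices to treat $\delta<\bar V$. By Proposition~\ref{prop:upper},
$\limsup_{\e\to0}\e\ln\EE[\sigma]\lqq\bar V$ and
\[
\PP\big(\sigma\gqq e^{(\bar V+\delta)/\e}\big)\lqq m_\e\,e^{-(\bar V+\delta)/\e}\longrightarrow0 .
\]
Next, $X_\sigma\in D^c$ on $\{\sigma<\infty\}$ by right continuity, and $\inf_{D^c}w=\bar V$. So
\eqref{eq:key} with $F=D^c$, $t=e^{(\bar V-\delta)/\e}\gqq1$ and $\eta=\delta/4$ gives
\[
\PP\big(\sigma\lqq e^{(\bar V-\delta)/\e}\big)\lqq C\e+2e^{-\delta/(4\e)}\longrightarrow0 .
\]
In particular $\EE[\sigma]\gqq\frac12e^{(\bar V-\delta)/\e}$ for small $\e$. As $\delta$ is
arbitrary, statement 1 follows.

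\paragraph{The exit location.} Let $F\subset D^c$ be closed and nonempty, with $\inf_Fv>\bar V$.
Then $\eta:=\frac14(\inf_Fw-\bar V)$ is positive. For small $\e$ we have $m_\e<\infty$, so
$\sigma$ is finite almost surely. Letting $t\to\infty$ in \eqref{eq:key} gives
\[
\PP(X_\sigma\in F)\lqq C\e+(1+m_\e)\,e^{-(\bar V+\eta)/\e},
\]
which tends to $0$ by Proposition~\ref{prop:upper}.

Finally, let $y^*$ be the unique minimizer of $v$ on $D^c$, let $\delta>0$, and put
$F=\{y\in D^c\mid|y-y^*|\gqq\delta\}$. The function $v$ is continuous and tends to infinity at
infinity, so it attains its infimum on $F$. This infimum exceeds $\bar V$ because $y^*\notin F$.
Hence $\PP(X_\sigma\in F)\to0$, and the proof is complete. \qed

\section{Appendix: proof of Theorem \ref{thm:ext}}

Assume (N1) and (N2) in place of Hypothesis~\ref{hyp:nu}. Only the process stopped at $\sigma$
enters the theorem. To construct it we may replace $b$ in \eqref{eq:sde} by a globally Lipschitz
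field that agrees with $b$ on $\bar D$. An equation with globally Lipschitz coefficients and
$\int|z|^2\nu(dz)<\infty$ has a unique strong solution, which is a homogeneous Markov process
\cite[Chapter 6]{Ap}.

Apart from this construction, the finiteness of $\nu$ was used only to define $\QQ$ and to derive
\eqref{eq:entropy} and \eqref{eq:sdeQ}. Of these we needed only the inequality
$\EE[\ell(Z)]\lqq\eE_T(g)/\e$, and equation \eqref{eq:sdeQ} up to time $\tau=T\wedge\sigma$.

The sets $E_n=\{|z|>1/n\}$ have finite $\nu$-measure. Define $Z_n$ by \eqref{eq:Z} from the
restriction of $N^{1/\e}$ to $[0,T]\times E_n$, and let $\mathcal G_n$ be the $\sigma$-field of
this restriction. Restrictions to disjoint sets are independent, so $(Z_n)$ is a
$(\mathcal G_n)$-martingale of mean one. By \eqref{eq:entropy},
$\EE[\ell(Z_n)]\lqq\eE_T(g)/\e$. Since $\ell$ is superlinear, $(Z_n)$ is uniformly integrable and
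converges almost surely and in $L^1$ to some $Z$. Fatou's lemma gives
$\EE[\ell(Z)]\lqq\eE_T(g)/\e$. The measure $d\QQ=Z\,d\PP$ has density $Z_n$ on each
$\mathcal G_n$. Hence, under $\QQ$, the measure $N^{1/\e}$ is Poisson on $[0,T]$ with intensity
$\e^{-1}g\,d\nu\,ds$.

For each $n$ and $t$ we have the pathwise identity
\[
\e\int_0^{t\wedge\tau}\!\!\!\int_{E_n}G(X_{s-})z\,d\tilde N^{1/\e}
=\e\int_0^{t\wedge\tau}\!\!\!\int_{E_n}G(X_{s-})z\,d\tilde N^{g}
+\int_0^{t\wedge\tau}\!\!\!\int_{E_n}G(X_s)z\,(g-1)\,d\nu\,ds .
\]
Let $n\to\infty$, and recall that $G(X_{s-})$ is bounded for $s\lqq\tau$. The left side converges
in $L^2(\PP)$, hence in $\QQ$-probability. By \eqref{eq:int}, the first term on the right
converges in $L^2(\QQ)$ and the second converges pathwise. The limit is \eqref{eq:sdeQ} up to
time $\tau$. The rest of the proof of Theorem~\ref{thm:main} applies without change. \qed

\end{document}
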